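\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Di}{\mathcal D}
\newcommand{\Da}{\mathcal D_\alpha}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Tr}{\mathcal T}
\newcommand{\Ch}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{mthm}{\sc Theorem}
\newtheorem{other}{\sc Theorem}
\newtheorem{otherl}[other]{\sc Lemma}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\begin{document}

\title[Schatten classes on Dirichlet spaces]{Schatten classes of integration
operators on Dirichlet spaces: the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

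\begin{abstract}
We determine when the integration operator $T_gf(z)=\int_0^z f g'$ belongs to
the Schatten class $\Sp_p(\Da)$, for every $0\le\alpha<1$ and $p>1$. For
$\alpha>0$, the criterion that Pau and Pel\'aez proved when $p(1-\alpha)<4$
holds without that restriction. For the classical Dirichlet space we find a
criterion of a different kind. More generally, we describe the positive
measures whose Toeplitz operator is in $\Sp_p(\Da)$, for all $0\le\alpha<1$
and all $0<p<\infty$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Write $\D$ for the unit disk, $\T$ for its boundary, $H(\D)$ for the analytic
functions on $\D$, and $dA$ for area measure divided by $\pi$. Given
$\alpha\ge0$, put $dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA$. The Dirichlet type
space $\Da$ is the Hilbert space of all $f\in H(\D)$ with
\[
\|f\|_{\Da}^2=|f(0)|^2+\int_\D|f'|^2\,dA_\alpha<\infty,
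\]
and $\Di=\Di_0$ is the classical Dirichlet space. This paper is about the
membership in the Schatten classes $\Sp_p(\Da)$ of the operator
\[
(T_gf)(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta,\qquad g\in H(\D).
\]

For $\alpha\ge1$, that is, on the Hardy and Bergman spaces, the problem was
solved by Aleman and Siskakis \cite{AS0,AS}. For $0\le\alpha<1$ and $p\le1$,
only constant symbols give operators in $\Sp_p$ (see \cite{PP}). To treat
$p>1$, Pau and Pel\'aez \cite{PP} introduced the quantity
\[
X^p_\alpha(\mu)=\int_\D\left((1-|w|^2)^{2+\alpha}
\int_\D\frac{d\mu(z)}{|1-\bar wz|^{2+2\alpha}}\right)^{p/2}
\frac{dA(w)}{(1-|w|^2)^2},
\]
and the space $X^p_\alpha$ of those $g\in H(\D)$ with
$X^p_\alpha(\mu_g)<\infty$, where $d\mu_g=|g'|^2dA_\alpha$. Their main result
reads as follows.

\begin{other}\label{th:A}
If $0<\alpha<1$ and $1<p<4/(1-\alpha)$, then $T_g\in\Sp_p(\Da)$ exactly when
$g\in X^p_\alpha$.
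\end{other}

The range $p(1-\alpha)\ge4$ is left open in \cite[Section 3.3]{PP}. Our first
theorem settles it. All arcs $I\subset\T$ will be closed at the initial point
and open at the final one, $|I|$ is the normalized length, and
\[
S(I)=\{r\zeta:\ \zeta\in I,\ 1-|I|\le r<1\}
\]
is the Carleson box over $I$. Let
$I_{n,\theta}=\{e^{2\pi it}:\theta\le t<\theta+2^{-n}\}$. The arcs
$I_{n,\theta+j2^{-n}}$, with $n\ge0$ and $0\le j<2^n$, form the dyadic grid
$\Tr_\theta$.

\begin{mthm}\label{th:1}
Let $0<\alpha<1$, $1<p<\infty$ and $g\in H(\D)$. Then the following three
conditions are equivalent.
\begin{enumerate}
\item[(a)] $T_g\in\Sp_p(\Da)$.
\item[(b)] $g\in X^p_\alpha$.
\item[(c)] $\displaystyle\sum_{I\in\Tr_0}\Big(|I|^{-\alpha}
\int_{S(I)}|g'|^2\,dA_\alpha\Big)^{p/2}<\infty$.
\end{enumerate}
\end{mthm}

So a one-box condition is enough for every finite $p$, although the analogous
condition with a supremum does not describe the Carleson measures for $\Da$
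(see \cite{St}).

For the classical Dirichlet space and $p\ne2$, necessary conditions and
sufficient conditions are given in \cite[Section 4]{PP}, with examples showing
that none of them is a characterization. The answer turns out to depend on how
much of the mass of a box can be captured by one smaller box. For a finite
positive Borel measure $\mu$ on $\D$, an arc $I$ and an integer $s\ge0$, let
\begin{equation}\label{eq:MN}
M_\mu(I,s)=\sup_{|J|=2^{-s}|I|}\mu\big(S(I)\cap S(J)\big),\qquad
N_\mu(I,s)=\inf_{|J|=2^{-s}|I|}\mu\big(S(I)\setminus S(J)\big),
\end{equation}
where $J$ runs over arcs. Thus $M_\mu(I,s)+N_\mu(I,s)=\mu(S(I))$. Define
\[
Y_p(\mu)=
\begin{cases}
\displaystyle\sum_{n,s\ge0}2^n(s+1)^{\frac p2-2}
\int_0^1N_\mu(I_{n,\theta},s)^{p/2}\,d\theta, & 0<p<2,\\[4mm]
\displaystyle\int_\D\log\frac{e}{1-|z|^2}\,d\mu(z), & p=2,\\[4mm]
\displaystyle\sum_{n,s\ge0}2^n(s+1)^{\frac p2-2}
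\int_0^1M_\mu(I_{n,\theta},s)^{p/2}\,d\theta, & 2<p<\infty.
\end{cases}
\]

\begin{mthm}\label{th:2}
Let $1<p<\infty$ and $g\in H(\D)$. Then $T_g\in\Sp_p(\Di)$ if and only if
$g\in\Di$ and $Y_p(|g'|^2dA)<\infty$.
\end{mthm}

Both theorems come from a result on arbitrary measures. Let
$E_\mu:\Da\to L^2(\mu)$ be the inclusion map, and write $\|\cdot\|_p$ for the
(quasi)norm of $\Sp_p$. Since $\|T_gf\|_{\Da}=\|f\|_{L^2(\mu_g)}$, the
operators $T_g$ and $E_{\mu_g}$ have the same singular numbers.

\begin{mthm}\label{th:3}
Let $\mu$ be a finite positive Borel measure on $\D$.
\begin{enumerate}
\item[(a)] If $0<\alpha<1$ and $1<p<\infty$, then
\[
\|E_\mu\|_p^p\asymp\sum_{I\in\Tr_0}
\left(\frac{\mu(S(I))}{|I|^\alpha}\right)^{p/2}\asymp X^p_\alpha(\mu).
\]
\item[(b)] If $\alpha=0$ and $0<p<\infty$, then $\|E_\mu\|_p^p\asymp Y_p(\mu)$.
\end{enumerate}
\end{mthm}

For $\alpha>0$, Luecking \cite{Lu} described the inclusions in $\Sp_p$ when
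$p(1-\alpha)<2$, and this covers the exponents $p\le1$ missing from (a). His
theorem was carried over to doubling weights, under the corresponding
restriction on $p$, by Pel\'aez and R\"atty\"a \cite{PR}. The range
$p(1-\alpha)<4$ was reached in \cite[Section 5.1]{PP}. When $p$ is a multiple
of $4$ there is a description by iterated integrals, due to Rochberg and Wu
\cite{RW}. Apart from even exponents, where traces can be computed, we know of
no earlier characterization for $\alpha=0$ or for $p(1-\alpha)\ge4$.

The passage from the disk to a Hardy operator on the dyadic tree follows
Arcozzi, Rochberg and Sawyer \cite{ARS}; approximation numbers of Hardy
operators on trees were studied in \cite{EHL}. The main point for $p>1$ is to
cut the tree each time $\mu(S(I))$ is halved. On the resulting tree, the
averaging operator that appears in the Carleson condition is bounded on
$\ell^{p/2}$ for $2\le p<\infty$, whatever $\mu$ is. Other borrowed ideas are
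credited where they are used.

The plan is as follows. Section \ref{s:pre} contains the reduction to the tree
and a stopping time criterion (Proposition \ref{pr:chain}) valid for all
$0\le\alpha<1$ and $p>1$. Theorems \ref{th:1} and \ref{th:3}(a) are deduced in
Section \ref{s:weighted}. Theorems \ref{th:2} and \ref{th:3}(b) are proved in
Section \ref{s:classical}, where a separate argument reaches the small
exponents. Section \ref{s:other} records the consequences for Toeplitz and
Hankel operators.

We always put $q=p/2$. The constants implied in $\lesssim$ and $\asymp$ depend
only on $p$ and $\alpha$.

\section{Preliminary results}\label{s:pre}

We need some standard facts on singular numbers (see \cite{Bh,Sim}). For
$0<q\le1$, the function $X\mapsto\tr X^q$ is increasing, concave and
subadditive on positive operators. Consequently, if $A$ is defined on an
orthogonal sum and $A_k$ are its restrictions to the summands, the identity
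$AA^*=\sum A_kA_k^*$ gives
\begin{equation}\label{eq:row}
\|A\|_p^p\le\sum_k\|A_k\|_p^p,\qquad 0<p\le2.
\end{equation}
By Weyl's inequality between eigenvalues and singular numbers, a finite
triangular square matrix $A=(a_{ij})$ satisfies
\begin{equation}\label{eq:weyl}
\sum_i|a_{ii}|^p\le\|A\|_p^p,\qquad 0<p<\infty.
\end{equation}

In this section $0\le\alpha<1$, $\mu\neq0$ is a finite positive Borel measure
on $\D$, and $\Tr$ is any one of the grids $\Tr_\theta$. The dyadic Carleson
embedding theorem holds for arbitrary measures (see, e.g., \cite{LT}), and we
use it in the following form.

\begin{otherl}\label{le:CET}
If $c_I\ge0$ and $\sum_{J\subset I}c_J\le t\,\mu(S(I))$ for all $I\in\Tr$, then
\[
\sum_{I:\,\mu(S(I))>0}c_I\Big(\frac1{\mu(S(I))}\int_{S(I)}|h|\,d\mu\Big)^2
\le4t\,\|h\|_{L^2(\mu)}^2 .
\]
\end{otherl}

\subsection{Reduction to the tree}
For $I\in\Tr$ let $\zeta_I$ be the midpoint of $I$, let $z_I=(1-|I|)\zeta_I$,
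and let $R(I)=\{z\in S(I):|z|<1-|I|/2\}$. The sets $R(I)$ partition $\D$.
Define $\psi:\D\to\D$ by $\psi=z_I$ on $R(I)$, and consider the operator
\[
H_\mu:\ell^2(\Tr)\to L^2(\mu),\qquad
H_\mu x=\sum_{I\in\Tr}x_I|I|^{-\alpha/2}\one_{S(I)} .
\]
The sum is finite at each point of $\D$.

\begin{lem}\label{le:disc}
Let $0<p<\infty$, and let $L:\Da\to L^2(\mu)$ be given by $Lf=f-f\circ\psi$.
Then
\[
\|L\|_p^p\lesssim\sum_{I\in\Tr}\big(|I|^{-\alpha}\mu(R(I))\big)^q
\qquad\text{and}\qquad
\|E_\mu\|_p^p\lesssim\|H_\mu\|_p^p+\|L\|_p^p .
\]
\end{lem}

\begin{proof}
Let $\varphi_I$ be an automorphism of $\D$ with $\varphi_I(0)=z_I$, and for
$I\ne\T$ let $\hat I$ be the parent of $I$. There is an absolute constant
$\rho<1$ such that $\varphi_I(\rho^2\D)$ contains $R(I)$ and $z_{\hat I}$. The
disks $\varphi_I(\rho\D)$ have bounded overlap, and $1-|z|\asymp|I|$ on
$\varphi_I(\rho\D)$. So, writing $f(\varphi_I(\rho w))=\sum_kc_{I,k}w^k$, we
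have
\begin{equation}\label{eq:taylor}
\sum_I|I|^\alpha\sum_{k\ge1}|c_{I,k}|^2
\le\sum_I|I|^\alpha\int_{\varphi_I(\rho\D)}|f'|^2\,dA\lesssim\|f\|_{\Da}^2 .
\end{equation}
Now $Lf=\sum_I\sum_{k\ge1}|I|^{\alpha/2}c_{I,k}u_{I,k}$, where
\[
u_{I,k}=|I|^{-\alpha/2}(\varphi_I^{-1}/\rho)^k\one_{R(I)},\qquad
\|u_{I,k}\|_{L^2(\mu)}\le\rho^k\big(|I|^{-\alpha}\mu(R(I))\big)^{1/2}.
\]
Hence $L$ is a bounded map followed by the orthogonal direct sum, over $I$, of
the operators $(y_k)\mapsto\sum_ky_ku_{I,k}$. Each of these is a geometrically
decaying sum of rank one operators, and the first estimate follows.

Put $(Uf)_\T=f(0)$ and $(Uf)_I=|I|^{\alpha/2}(f(z_I)-f(z_{\hat I}))$ for
$I\ne\T$. Since $|f(z_I)-f(z_{\hat I})|\le\sum_{k\ge1}\rho^k|c_{I,k}|$, the map
$U:\Da\to\ell^2(\Tr)$ is bounded by \eqref{eq:taylor}. Telescoping gives
$H_\mu Uf=f\circ\psi$, so $E_\mu=H_\mu U+L$.
\end{proof}

\subsection{A stopping time criterion}
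We partition $\{I\in\Tr:\mu(S(I))>0\}$ into \emph{chains}. The chain with top
$I$ is
\[
P=\big\{J\in\Tr:\ J\subset I,\ \mu(S(J))>\tfrac12\mu(S(I))\big\}.
\]
It contains no two disjoint arcs, and it is finite because $\mu$ is a finite
measure on the open disk. We start from the chain with top $\T$. The maximal
dyadic arcs $J\subset I$ with $J\notin P$ and $\mu(S(J))>0$ are the tops of new
chains, called the children of $P$, and we continue inductively. Let $\Ch$ be
the family of all chains so obtained. For $P\in\Ch$, let $I_P$ and $J_P$ be its
largest and smallest arcs, and put
\[
m_P=\mu(S(I_P)),\qquad W_P=\sum_{I\in P}|I|^{-\alpha},\qquad b_P=m_PW_P .
\]
Let $\Ch_k(P)$ be the $k$-th generation of descendants of $P$, with
$\Ch_0(P)=\{P\}$. By construction,
\begin{equation}\label{eq:gen}
\sum_{Q\in\Ch_k(P)}m_Q\le m_P,\qquad\text{and}\qquad
m_Q\le2^{-k}m_P\quad\text{for }Q\in\Ch_k(P).
\end{equation}

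\begin{lem}\label{le:key}
Let $2<p<\infty$ and $\beta_P\ge0$. For $P\in\Ch$, let $\mathcal H_P$ be a
finite-dimensional Hilbert space and let $A_P:\mathcal H_P\to L^2(\mu)$ have
the form
\[
(A_Px)(z)=\langle x,v_P(z)\rangle,\qquad
\|v_P(z)\|^2\le\frac{\beta_P}{m_P}\one_{S(I_P)}(z).
\]
Then the operator $A:(x_P)\mapsto\sum_PA_Px_P$ on $\bigoplus_P\mathcal H_P$
satisfies $\|A\|_p^p\lesssim\sum_P\beta_P^q$.
\end{lem}

\begin{proof}
We may assume that only finitely many $\beta_P$ are nonzero. Set
\[
\tau_P=\sum_{k\ge0}\ \sum_{Q\in\Ch_k(P)}\frac{m_Q}{m_P}\,\beta_Q\ \ge\ \beta_P .
\]
A chain belongs to $\Ch_k(P)$ for at most one $P$. Thus Jensen's inequality and
\eqref{eq:gen} give
\[
\sum_P\Big(\sum_{Q\in\Ch_k(P)}\frac{m_Q}{m_P}\beta_Q\Big)^q
\le\sum_P\sum_{Q\in\Ch_k(P)}\frac{m_Q}{m_P}\beta_Q^q
\le2^{-k}\sum_Q\beta_Q^q ,
\]
and summing over $k$ by Minkowski's inequality,
\begin{equation}\label{eq:tau}
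\|\tau\|_{\ell^q}\le(1-2^{-1/q})^{-1}\|\beta\|_{\ell^q}.
\end{equation}

The hypothesis on $v_P$ implies
\[
\|A_P\|_2^2\le\beta_P,\qquad
\|A_P^*h\|^2\le\beta_Pm_P\Big(\frac1{m_P}\int_{S(I_P)}|h|\,d\mu\Big)^2 .
\]
Fix $t>0$, call $P$ good if $\tau_P\le t$, and let $A'$ be the part of $A$ that
comes from good chains. Given $I\in\Tr$, let $\mathcal M$ consist of the good
chains whose tops are maximal among the good tops contained in $I$. Then
\[
\sum_{Q\text{ good},\ I_Q\subset I}\beta_Qm_Q
\le\sum_{P\in\mathcal M}\tau_Pm_P\le t\,\mu(S(I)).
\]
Lemma \ref{le:CET} now gives $\|A'\|\le2\sqrt t$. Therefore the number $n(t)$
of singular numbers of $A$ larger than $3\sqrt t$ is at most the number of
singular numbers of $A-A'$ larger than $\sqrt t$. So
\[
n(t)\le t^{-1}\|A-A'\|_2^2\le t^{-1}\sum_{\tau_P>t}\beta_P .
\]
It follows that
\[
\|A\|_p^p=3^pq\int_0^\infty n(t)t^{q-1}\,dt
\le\frac{3^pq}{q-1}\sum_P\beta_P\tau_P^{q-1}\le\frac{3^pq}{q-1}\sum_P\tau_P^q,
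\]
and \eqref{eq:tau} finishes the proof.
\end{proof}

\begin{prop}\label{pr:chain}
If $0\le\alpha<1$ and $1<p<\infty$, then
$\|E_\mu\|_p^p\asymp\sum_{P\in\Ch}b_P^q$.
\end{prop}

\begin{proof}
\textbf{Upper estimate.} Since $q>1/2$ and the sets $R(I)$, $I\in P$, are
disjoint subsets of $S(I_P)$, the Cauchy--Schwarz inequality gives
\[
\sum_{I\in P}\big(|I|^{-\alpha}\mu(R(I))\big)^q
\le\Big(\sum_{I\in P}|I|^{-\alpha/2}\mu(R(I))^{1/2}\Big)^{2q}\le b_P^q .
\]
By Lemma \ref{le:disc}, it remains to estimate $H_\mu$. Let $H_P$ be its
restriction to $\ell^2(P)$. If $p>2$, we apply Lemma \ref{le:key} with
$A_P=H_P$, $v_P=(|I|^{-\alpha/2}\one_{S(I)})_{I\in P}$ and $\beta_P=b_P$.

If $1<p\le2$, then by \eqref{eq:row} it suffices to show that
$\|H_P\|_p\lesssim b_P^{1/2}$. This is a one-dimensional estimate of
Birman--Solomyak type \cite{BS}. Write $P=\{I_0\supset\dots\supset I_l\}$ and
$t_j=\sum_{i\le j}|I_i|^{-\alpha}$. Given $x\in\ell^2(P)$, let $F$ be the
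piecewise linear function on $[0,W_P]$ with $F(0)=0$ and
$F(t_j)=\sum_{i\le j}x_{I_i}|I_i|^{-\alpha/2}$. Then $\int|F'|^2=\|x\|^2$ and
$\|H_Px\|^2=\int|F|^2d\nu$, where $\nu$ is a measure of mass $m_P$ on the
points $t_j$ that does not depend on $x$. In particular $\|H_P\|^2\le b_P$. For
$n\ge1$, remove at most $2n$ points from $(0,W_P]$ so that each remaining
interval has length at most $W_P/n$ and $\nu$-measure at most $m_P/n$. If $F$
vanishes at those points, then $\int|F|^2d\nu\le b_Pn^{-2}\|x\|^2$. Hence the
$(2n+1)$-th singular number of $H_P$ is at most $b_P^{1/2}/n$, which suffices
because $p>1$.

\textbf{Lower estimate.} We argue by duality, in the spirit of the nearly
weakly orthonormal sequences of Rochberg and Semmes \cite{RS}. For finitely
supported $x\in\ell^2(\Tr)$ put
\[
(Vx)(z)=\sum_Ix_I\frac{|I|^{1-\alpha/2}}{1-\bar z_Iz}.
\]
For a polynomial $f=\sum f_kz^k$, subharmonicity and $\alpha<1$ give
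\begin{align*}
|\langle f,Vx\rangle_{H^2}|^2&\le\|x\|^2\sum_I|I|^{2-\alpha}|f(z_I)|^2\\
&\lesssim\|x\|^2\int_\D\frac{|f|^2\,dA}{(1-|z|^2)^{\alpha}}
\asymp\|x\|^2\sum_k(k+1)^{\alpha-1}|f_k|^2 .
\end{align*}
As $\|\sum c_kz^k\|_{\Da}^2\asymp\sum(k+1)^{1-\alpha}|c_k|^2$, this shows that
$V:\ell^2(\Tr)\to\Da$ is bounded.

Let $x^P$ have coordinates $W_P^{-1/2}|I|^{-\alpha/2}$ for $I\in P$ and zero
elsewhere. These vectors are orthonormal. For $z\in S(I)$ we have
\[
\re\frac{|I|}{1-\bar z_Iz}\ge\frac{|I|^2}{|1-\bar z_Iz|^2}\gtrsim1,
\]
and so $\re Vx^P\gtrsim W_P^{1/2}$ on $S(J_P)$. Given a finite family
$\mathcal F\subset\Ch$, define $B:\ell^2(\Tr)\to L^2(\mu)$ by
\[
Bx=\sum_{P\in\mathcal F}b_P^{(p-1)/2}\,\langle x,x^P\rangle\,
m_P^{-1/2}\one_{S(J_P)} .
\]
Let $p'=p/(p-1)$. Then $\|B\|_{p'}^{p'}\lesssim\sum_{\mathcal F}b_P^q$. This
follows from \eqref{eq:row} if $p'\le2$, and from Lemma \ref{le:key}, with
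exponent $p'$ and $\beta_P=b_P^{p-1}$ for $P\in\mathcal F$, if $p'>2$. Since
$\mu(S(J_P))>m_P/2$,
\[
\sum_{P\in\mathcal F}b_P^q
\lesssim\re\sum_{P\in\mathcal F}\langle E_\mu Vx^P,Bx^P\rangle
=\re\tr(B^*E_\mu V)
\lesssim\|E_\mu\|_p\Big(\sum_{P\in\mathcal F}b_P^q\Big)^{1/p'} .
\]
Divide by the last factor and let $\mathcal F$ increase to $\Ch$.
\end{proof}

\section{The case $0<\alpha<1$}\label{s:weighted}

\begin{proof}[Proof of Theorem \ref{th:3}(a)]
Put $a(I)=|I|^{-\alpha}\mu(S(I))$ for $I\in\Tr_0$. Along a chain $P$, the
numbers $\mu(S(I))$ are comparable to $m_P$ and the numbers $|I|^{-\alpha}$
grow geometrically. Hence
\[
\sum_{I\in P}a(I)^q\asymp\big(m_P|J_P|^{-\alpha}\big)^q\asymp b_P^q ,
\]
and Proposition \ref{pr:chain} gives $\|E_\mu\|_p^p\asymp\sum_Ia(I)^q$.

Next, let
$\Phi(w)=(1-|w|^2)^{2+\alpha}\int_\D|1-\bar wz|^{-2-2\alpha}d\mu(z)$. We have
$\int_{R(I)}(1-|w|^2)^{-2}dA\asymp1$, and $\Phi\gtrsim a(I)$ on $R(I)$. Thus
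$\sum_Ia(I)^q\lesssim X^p_\alpha(\mu)$.

For the converse, let $S^*(J)$ be the union of the boxes over $J$ and its
dyadic neighbors of the same length, and let $a^*(J)=|J|^{-\alpha}\mu(S^*(J))$.
If $w\in S(J)$ and $z\notin S^*(J)$, then $|1-\bar wz|\gtrsim|J|$. Denote by
$I^{(k)}$ the $k$-th ancestor of $I$, for those $k\ge0$ for which it exists.
For $w\in R(I)$ we obtain
\[
\Phi(w)\lesssim\sum_k2^{-k(2+\alpha)}a^*(I^{(k)})
\lesssim\sup_k4^{-k}a^*(I^{(k)}).
\]
Each $J$ equals $I^{(k)}$ for $2^k$ arcs $I$, and $p>1$. Therefore
\[
X^p_\alpha(\mu)\lesssim\sum_I\sum_k2^{-kp}a^*(I^{(k)})^q
=\sum_{k\ge0}2^{k(1-p)}\sum_Ja^*(J)^q\lesssim\sum_Ja(J)^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Each of the three conditions forces $\mu_g$ to be finite, so
Theorem \ref{th:3}(a) applies to it.
\end{proof}

\section{Schatten classes on the classical Dirichlet space}\label{s:classical}

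In this section $\alpha=0$, so that $W_P$ is the number of arcs in $P$. If
$T_g$ is bounded on $\Di$, then $g=g(0)+T_g1\in\Di$. Hence Theorem \ref{th:2}
follows from Theorem \ref{th:3}(b), which we now prove. The reproducing kernel
of $\Di$ is $K(z,w)=\log\frac e{1-z\bar w}$, and the case $p=2$ is the
well-known identity $\|E_\mu\|_2^2=\int K(z,z)\,d\mu(z)$.

\subsection{Dyadic versions of $Y_p$}
For $I\in\Tr_\theta$, define $M^\theta_\mu(I,s)$ and $N^\theta_\mu(I,s)$ as in
\eqref{eq:MN}, but with $J$ restricted to $\Tr_\theta$. For $p<2$ put
\[
Y^\theta_p(\mu)=\sum_{I\in\Tr_\theta}\sum_{s\ge0}(s+1)^{q-2}N_\mu^\theta(I,s)^q,
\]
and for $p>2$ use the same formula with $M^\theta_\mu$ in place of
$N^\theta_\mu$. We also need the discrete measure
\[
\mu^\flat=\sum_{I\in\Tr_0}\mu(R(I))\,\delta_{z_I},
\]
which is the image of $\mu$ under the map $\psi$ of the grid $\Tr_0$.

\begin{lem}\label{le:grids}
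If $p\ne2$, then $Y_p(\mu)\asymp\int_0^1Y_p^\theta(\mu)\,d\theta$. If $p<2$,
then also $Y_p(\mu)\lesssim Y_p(\mu^\flat)$.
\end{lem}

\begin{proof}
Every box $S(J)$ with $|J|=2^{-m}$ is covered by two boxes over arcs of
$\Tr_\theta$ of that length. So $M^\theta_\mu\le M_\mu\le2M^\theta_\mu$, which
settles the case $p>2$.

Let $p<2$. Since $N_\mu\le N^\theta_\mu$, we have
$Y_p(\mu)\le\int_0^1Y^\theta_p(\mu)\,d\theta$. Write
\[
\mathcal N_\mu(n,m)=\int_0^1N_\mu(I_{n,\theta},m-n)^q\,d\theta,
\qquad0\le n\le m,
\]
and $\mathcal N_\mu(n,m)=\mathcal N_\mu(0,m)$ for $n<0$. A shift of indices
shows that
\begin{equation}\label{eq:shift}
\sum_{0\le n\le m}2^n(m-n+1)^{q-2}\mathcal N_\mu(n-i,m+k)\lesssim k^2\,Y_p(\mu),
\qquad i=1,2,\quad k\ge1 .
\end{equation}
Below, $cI$ is the arc concentric with $I$ of length $\min(1,c|I|)$.

Fix $0\le n\le m$, an interval $\Theta=[j2^{-n},(j+1)2^{-n})$ and
$\varepsilon>0$. The arc $I^*=\bigcup_{\theta\in\Theta}I_{n,\theta}$ is
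contained in $4I_{n,\theta}$ for every $\theta\in\Theta$. For each $k\ge1$,
choose an arc $J_k$ of length $2^{-m-k}$ that minimizes
$\mu(S(I^*)\setminus S(J_k))$ up to an error $\varepsilon$. The proportion of
$\theta\in\Theta$ for which $J_k$ is not contained in an arc of $\Tr_\theta$ of
length $2^{-m}$ is $2^{-k}$. So for almost every $\theta$ there is a least
$k=k(\theta)\geq1$ for which it is so contained, and $k(\theta)=k$ on a
proportion at most $2^{1-k}$ of $\Theta$. When $k(\theta)=k$,
\[
N^\theta_\mu(I_{n,\theta},m-n)\le\mu(S(I^*)\setminus S(J_k))
\le\varepsilon+\inf_{\theta'\in\Theta}\ \inf_{|J|=2^{-m-k}}
\mu\big(S(4I_{n,\theta'})\setminus S(J)\big).
\]
Raise this to the power $q$, integrate over $\Theta$, let $\varepsilon\to0$ and
sum over $j$. The result is
\[
\int_0^1N^\theta_\mu(I_{n,\theta},m-n)^q\,d\theta
\le\sum_{k\ge1}2^{1-k}\mathcal N_\mu(n-2,m+k).
\]
By \eqref{eq:shift}, $\int_0^1Y^\theta_p(\mu)\,d\theta\lesssim Y_p(\mu)$.

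Finally, let $I$ be any arc whose length is a power of $2$. If $I'\in\Tr_0$ and
$R(I')$ meets $S(I)$, then $|I'|\le|I|$. It follows that both $\psi(S(I))$ and
$\psi^{-1}(S(I))$ lie in $S(2I)$. Hence, for two such arcs $I$ and $J$,
\[
\mu\big(S(I)\setminus S(2J)\big)\le\mu^\flat\big(S(2I)\setminus S(J)\big).
\]
This gives $\mathcal N_\mu(n,m)\le\mathcal N_{\mu^\flat}(n-1,m+1)$, and we apply
\eqref{eq:shift} to $\mu^\flat$.
\end{proof}

\subsection{Case $p>2$}
By Proposition \ref{pr:chain} and Lemma \ref{le:grids}, it is enough to prove
that $Y^\theta_p(\mu)\asymp\sum_Pb_P^q$, where the chains are those of the grid
$\Tr_\theta$.

If $I$ is the $d$-th smallest arc of $P$, then $M^\theta_\mu(I,s)>m_P/2$ for
$0\le s<d$. So $I$ contributes at least a constant times $d^{q-1}m_P^q$ to
$Y_p^\theta(\mu)$. Summing over $1\le d\le W_P$ and over $P$, we get
$Y^\theta_p(\mu)\gtrsim\sum_Pb_P^q$.

For the converse, let $b_{P,j}=\max\{b_Q:Q\in\Ch_i(P),\ 0\le i\le j\}$, so that
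\[
\sum_Pb_{P,j}^q\le(j+1)\sum_Qb_Q^q .
\]
Fix $I\in P$ and $j\ge0$, and consider an $s$ such that
\begin{equation}\label{eq:level}
2^{-j-1}m_P<M^\theta_\mu(I,s)\le2^{-j}m_P .
\end{equation}
Let $J\subset I$ be a dyadic arc at which $M^\theta_\mu(I,s)$ is attained. The
$s+1$ dyadic arcs from $I$ down to $J$ lie in successive chains
$P=P_0,P_1,\dots,P_k$, with $P_i\in\Ch_i(P)$. Since $m_{P_k}>2^{-j-1}m_P$,
\eqref{eq:gen} yields $k\le j$ and
\[
s+1\le\sum_{i=0}^k\frac{b_{P_i}}{m_{P_i}}\le\frac{2b_{P,j}}{m_{P_k}}
\le\frac{2^{j+2}b_{P,j}}{m_P}.
\]
As $q>1$, the sum of $(s+1)^{q-2}M^\theta_\mu(I,s)^q$ over the $s$ that satisfy
\eqref{eq:level} is at most a constant times
\[
\big(2^jb_{P,j}/m_P\big)^{q-1}(2^{-j}m_P)^q=2^{-j}m_Pb_{P,j}^{q-1}.
\]
There are $W_P$ arcs in $P$, and $m_PW_P=b_P\le b_{P,j}$. Therefore
\[
Y^\theta_p(\mu)\lesssim\sum_{j\ge0}2^{-j}\sum_Pb_{P,j}^q\lesssim\sum_Pb_P^q .
\]
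This proves Theorem \ref{th:3}(b) for $p>2$.

\subsection{Case $0<p<2$}
Now $0<q<1$. Both $\|E_\mu\|_p$ and $Y_p(\mu)$ are the increasing limits of the
same quantities for the restrictions of $\mu$ to $\{|z|\le r\}$, as $r\to1$.
So \emph{in this subsection $\mu$ has compact support in $\D$}. We write
$H^\theta_\mu$ for the operator $H_\mu$ of the grid $\Tr_\theta$; it has finite
rank.

We first compute $\|H_\mu^\theta\|_p$ and then return to the disk by averaging
in $\theta$. The first lemma deals with a single ray of the tree, that is, with
a discrete Krein string. Related results on strings can be found in
\cite{Kac,KN}; we prove the form that we need.

\begin{lem}\label{le:string}
Let $\gamma=\{I_0\supset I_1\supset\cdots\}$ be a sequence of dyadic arcs, each
a child of the previous one. Let $H_\gamma x=\sum_jx_j\one_{S(I_j)}$ act from
$\ell^2$ to $L^2(\mu)$, and put $d_j(s)=\mu(S(I_j)\setminus S(I_{j+s}))$. Then
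\[
\|H_\gamma\|_p^p\asymp\sum_{j\ge0}\sum_{s\ge0}(s+1)^{q-2}d_j(s)^q .
\]
\end{lem}

\begin{proof}
In this proof $s$ runs over $1,2,4,8,\dots$. Since $d_j$ is nondecreasing, the
right-hand side is comparable to
\[
\Sigma=\sum_ss^{q-1}G(s),\qquad\text{where } G(s)=\sum_jd_j(s)^q .
\]
The function $G$ is bounded because $\mu$ has compact support, so
$\Sigma<\infty$. Let $A=H_\gamma^*H_\gamma$, let $\{e_j\}$ be the standard
basis of $\ell^2$, and for $t>0$ put
\[
\kappa_j(t)=\langle tA(1+tA)^{-1}e_j,e_j\rangle
=\min_x\big(\|x-e_j\|^2+t\|H_\gamma x\|^2\big).
\]
By the spectral theorem,
\begin{equation}\label{eq:res}
\|H_\gamma\|_p^p=\tr A^q=c_q\sum_j\int_0^\infty\kappa_j(t)\,t^{-q-1}\,dt .
\end{equation}
Note that $H_\gamma x$ equals $f_k=x_0+\dots+x_k$ on
$S(I_k)\setminus S(I_{k+1})$. We set $f_{-1}=0$.

The choices $x=0$ and $x=e_j-\frac1s(e_{j+1}+\dots+e_{j+s})$ give
$\kappa_j(t)\le1$ and $\kappa_j(t)\le1/s+td_j(s)$. If $d_j\equiv0$, then
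$\kappa_j\equiv0$. Otherwise, let $s_0$ be the first $s$ with $td_j(s)\ge1/s$.
Using the first bound if $s_0=1$, and the second with $s=s_0/2$ if not, we get
$\kappa_j(t)\le4/s_0$. In all cases
\[
\kappa_j(t)\le4\sum_s\min\big(1/s,\,td_j(s)\big),
\]
and \eqref{eq:res} yields $\|H_\gamma\|_p^p\lesssim\Sigma$.

For the lower estimate, let $u_j(s)=\min(d_j(s),d_{j-s}(s))$ if $s\le j$, and
$u_j(s)=d_j(s)$ if $s>j$. This is nondecreasing in $s$. We claim that
\begin{equation}\label{eq:kappa}
\kappa_j(t)\ge\tfrac1{16}\min\big(1/s,\,tu_j(s)\big).
\end{equation}
Suppose that $\|x-e_j\|^2\le1/(8s)$. By the Cauchy--Schwarz inequality,
$|f_{k'}-f_k|\ge1/2$ whenever $\max(j-s,-1)\le k<j\le k'<j+s$. So either
$|f_{k'}|\ge1/4$ for all these $k'$, or $|f_k|\ge1/4$ for all these $k$. The
second alternative is impossible if $s>j$. Hence
$\|H_\gamma x\|^2\ge u_j(s)/16$, and \eqref{eq:kappa} follows.

For fixed $j$, the intervals $\{t:1\le t\,s\,u_j(s)<2\}$ are pairwise disjoint.
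Integrating \eqref{eq:kappa} over them, we obtain
\[
\|H_\gamma\|_p^p\gtrsim\Sigma':=\sum_ss^{q-1}\sum_ju_j(s)^q .
\]
Of the two numbers $d_j(s)$ and $d_{j+s}(s)$, the larger is at most $d_j(2s)$
and the smaller is $u_{j+s}(s)$. Thus
$d_j(s)^q+d_{j+s}(s)^q\le d_j(2s)^q+u_{j+s}(s)^q$. Sum this over $j\ge0$ and
add the identities $d_j(s)^q=u_j(s)^q$ for $j<s$ to get
\[
2G(s)\le G(2s)+\sum_ju_j(s)^q .
\]
Hence $2\Sigma\le2^{1-q}\Sigma+\Sigma'$, and so $\Sigma\lesssim\Sigma'$.
\end{proof}

\begin{prop}\label{pr:tree}
For every $\theta$ we have $\|H^\theta_\mu\|_p^p\asymp Y^\theta_p(\mu)$.
\end{prop}

\begin{proof}
We use the heavy path decomposition of a tree, familiar from combinatorics. For
each $I\in\Tr_\theta$ choose a child whose box has the larger measure, and call
it heavy. Joining each arc to its heavy child splits $\Tr_\theta$ into rays
$\gamma=\{I_0\supset I_1\supset\cdots\}$, where $I_0$ is either $\T$ or not
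heavy. With the notation of Lemma \ref{le:string},
\[
N^\theta_\mu(I_j,s)\le d_j(s)\le2N^\theta_\mu(I_j,s).
\]
Indeed, if a box $s$ generations below $S(I_j)$ carries more than half of its
mass, then it is $S(I_{j+s})$; and if there is no such box, then
$N^\theta_\mu(I_j,s)\ge\mu(S(I_j))/2$. Thus
$\sum_\gamma\|H_\gamma\|_p^p\asymp Y^\theta_p(\mu)$. In view of \eqref{eq:row},
it remains to prove that
\begin{equation}\label{eq:rays}
\sum_\gamma\|H_\gamma\|_p^p\lesssim\|H^\theta_\mu\|_p^p .
\end{equation}

The ray starting at $\T$ contributes at most $\|H^\theta_\mu\|_p^p$; give it
order $0$. For any other ray $\gamma$, let $\hat\gamma$ be the parent of its
first arc, and give $\gamma$ order $n+1$ if $\hat\gamma$ lies in a ray of order
$n$. Different rays have different arcs $\hat\gamma$. Fix a parity, and let
$\Gamma$ be the finite set of rays with $H_\gamma\ne0$ whose order is positive
and has that parity. For $\gamma\in\Gamma$ put
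\[
\widetilde H_\gamma x=H_\gamma x-
\Big(\frac1{\mu(S(\hat\gamma))}\int H_\gamma x\,d\mu\Big)\one_{S(\hat\gamma)} .
\]
This function has mean zero and vanishes off $S(\hat\gamma)$. The first arc of
$\gamma$ is not heavy, so $H_\gamma x$ lives on a subset of $S(\hat\gamma)$
with at most half of its measure. Hence
$\|\widetilde H_\gamma x\|^2\ge\frac12\|H_\gamma x\|^2$, and
$\|H_\gamma\|_p\le\sqrt2\,\|\widetilde H_\gamma\|_p$.

List $\Gamma$ so that $|\hat\gamma|$ is nonincreasing, and let $\gamma$ come
before $\eta$. No arc of $\gamma\cup\{\hat\gamma\}$ is strictly contained in
$\hat\eta$. Otherwise $\hat\eta$, being no longer than $\hat\gamma$, would
belong to $\gamma\cup\{\hat\gamma\}$; but $\hat\eta\ne\hat\gamma$, and
$\hat\eta\notin\gamma$ by parity. Therefore $H_\gamma x$ and
$\widetilde H_\gamma x$ are constant on $S(\hat\eta)$, and so they are
orthogonal to the range of $\widetilde H_\eta$.

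Take Schmidt decompositions
$\widetilde H_\gamma=\sum_i\sigma_{\gamma,i}\langle\cdot,x_{\gamma,i}\rangle
h_{\gamma,i}$, with $\sigma_{\gamma,i}>0$ and $x_{\gamma,i}\in\ell^2(\gamma)$.
By what we have just seen, $\{x_{\gamma,i}\}$ and $\{h_{\gamma,i}\}$ are
orthonormal systems, and the matrix
$\big(\langle H^\theta_\mu x_{\gamma,i},h_{\eta,k}\rangle\big)$ is triangular
with diagonal entries $\sigma_{\gamma,i}$. By \eqref{eq:weyl},
$\sum_{\gamma\in\Gamma}\|\widetilde H_\gamma\|_p^p\le\|H_\mu^\theta\|_p^p$.
Adding the two parities gives \eqref{eq:rays}.
\end{proof}

Two more lemmas take us back to the disk. The first says that Luecking's
condition is still necessary when $\alpha=0$.

\begin{lem}\label{le:local}
We have $\sum_{I\in\Tr_0}\mu(R(I))^q\lesssim\|E_\mu\|_p^p$.
\end{lem}

\begin{proof}
Split the arcs $I_{n,j2^{-n}}$ into four families according to the parities of
$n$ and $j$, and let $\mathcal F$ be one of them. The sets $R(I)$,
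$I\in\mathcal F$, are at pseudohyperbolic distance at least some absolute
constant from each other. We claim that there is an absolute $c>0$ such that
\begin{equation}\label{eq:det}
\det\big(K(w_i,w_j)\big)_{i,j=1}^k\ge c^k
\end{equation}
whenever $w_1,\dots,w_k$ lie in distinct sets $R(I)$, $I\in\mathcal F$.

Order the points so that $|w_1|\le\dots\le|w_k|$. By the Gram--Schmidt process,
the determinant is the product over $i$ of
\begin{equation}\label{eq:extremal}
\sup\big\{|f(w_i)|^2:\ \|f\|_{\Di}\le1,\ f(w_j)=0\text{ for }j<i\big\}.
\end{equation}
Fix $i$, and put
\[
\varepsilon_j=\frac{(1-|w_i|^2)(1-|w_j|^2)}{|1-\bar w_jw_i|^2},\qquad j<i .
\]
Say that $w\in R(I)$ has generation $n$ if $|I|=2^{-n}$. If $w_i$ has
generation $n$, then each earlier point has some generation $m\le n$, and those
of generation $m$ contribute at most a constant times
$2^{m-n}\sum_{l\ge1}l^{-2}$ to $\sum\varepsilon_j$. Hence
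$\sum_{j<i}\varepsilon_j\lesssim1$. By separation, the $\varepsilon_j$ are also
bounded away from $1$. So the Blaschke product $B$ with zeros
$w_1,\dots,w_{i-1}$ satisfies $|B(w_i)|^2=\prod(1-\varepsilon_j)\gtrsim1$.

Let $\phi(z)=(1-|w_i|^2)/(1-\bar w_iz)$, so that $\phi(w_i)=1$. Carleson's
formula for the Dirichlet integral \cite{Ca} gives
\begin{align*}
\int_\D|(B\phi)'|^2dA&=\int_\D|\phi'|^2dA+
\sum_{j<i}\int_\T|\phi(\zeta)|^2\frac{1-|w_j|^2}{|\zeta-w_j|^2}
\frac{|d\zeta|}{2\pi}\\
&=|w_i|^2+\sum_{j<i}\frac{(1-|w_i|^2)(1-|w_iw_j|^2)}{|1-\bar w_jw_i|^2}
\le1+2\sum_{j<i}\varepsilon_j\lesssim1 .
\end{align*}
Since also $|B(0)\phi(0)|\le1$, testing with $B\phi$ bounds \eqref{eq:extremal}
from below. This proves \eqref{eq:det}.

For $t>0$ we have the Fredholm expansion
\[
\det(1+tE_\mu^*E_\mu)=\sum_{k\ge0}\frac{t^k}{k!}
\int_{\D^k}\det\big(K(w_i,w_j)\big)\,d\mu(w_1)\cdots d\mu(w_k).
\]
All the integrands are nonnegative, so \eqref{eq:det} gives
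\[
\det(1+tE_\mu^*E_\mu)\ge\prod_{I\in\mathcal F}\big(1+ct\,\mu(R(I))\big).
\]
Take logarithms and integrate against $t^{-q-1}dt$. The lemma follows, because
$\int_0^\infty\log(1+tx)\,t^{-q-1}dt=C_qx^q$ for $x\ge0$.
\end{proof}

\begin{lem}\label{le:average}
Let $\nu=\mu^\flat$. Then
\[
\int_0^1\|H^\theta_\nu\|_p^p\,d\theta\lesssim
\|E_\nu\|_p^p+\sum_{I\in\Tr_0}\mu(R(I))^q .
\]
\end{lem}

\begin{proof}
The space $L^2(\nu)$ is finite-dimensional. Given $h\in L^2(\nu)$, put
$c_I=h(z_I)\mu(R(I))$ for $I\in\Tr_0$. For $k\in\mathbb Z$ let
\[
a_n(k)=\sum_{I\in\Tr_0,\ |I|=2^{-n}}c_I\,\zeta_I^{-k},\qquad
a(k)=\sum_{n\ge0}r_n^{|k|}a_n(k),
\]
where $r_n=1-2^{-n}$ and $0^0=1$. For $k\ge0$ we have
$a(k)=\int\bar z^kh\,d\nu$ and $a(-k)=\int z^kh\,d\nu$. Using the orthonormal
basis $\{1\}\cup\{z^k/\sqrt k\}_{k\ge1}$ of $\Di$, we get
\begin{equation}\label{eq:adj}
\sum_{k\in\mathbb Z}\frac{|a(k)|^2}{|k|+1}
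\le\|E_\nu^*h\|^2+\|E_\nu^*\bar h\|^2 .
\end{equation}

Define $l=l(k)$ by $2^l\le|k|+1<2^{l+1}$, and put
\[
\omega_m(k)=2^m\min(2^{-m},2^{-l})^2=2^{-l-|m-l|}.
\]
The point $z_I$ lies in $S(I_{m,\theta})$ exactly when $|I|\le2^{-m}$ and
$\zeta_I\in I_{m,\theta}$. Hence the $k$-th Fourier coefficient of
$\theta\mapsto\int_{S(I_{m,\theta})}h\,d\nu$ has modulus at most
$\min(2^{-m},|k|^{-1})\,|\sum_{n\ge m}a_n(k)|$. By Parseval's identity,
\begin{equation}\label{eq:pars}
\int_0^1\|(H^\theta_\nu)^*h\|^2d\theta
=\sum_m2^m\!\int_0^1\Big|\int_{S(I_{m,\theta})}h\,d\nu\Big|^2d\theta
\lesssim\sum_{k,m}\omega_m(k)\Big|\sum_{n\ge m}a_n(k)\Big|^2 .
\end{equation}

We claim that
\[
\Big(\frac{\omega_m(k)}{\omega_n(k)}\Big)^{1/2}
\big|\one_{\{n\ge m\}}-r_n^{|k|}\big|\lesssim2^{-|m-n|/2}.
\]
The first factor equals $2^{(|n-l|-|m-l|)/2}$. If
$\one_{\{n\ge m\}}\ne\one_{\{n\ge l\}}$, then $n$ lies between $m$ and $l$, and
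this factor is $2^{-|m-n|/2}$. Otherwise the claim follows from
$|\one_{\{n\ge l\}}-r_n^{|k|}|\lesssim2^{-|n-l|}$, which holds because
$1-r_n^{|k|}\le|k|2^{-n}$ and $r_n^{|k|}\le\exp(-|k|2^{-n})$. By the claim and
Young's convolution inequality,
\[
\sum_m\omega_m(k)\Big|\sum_{n\ge m}a_n(k)-a(k)\Big|^2
\lesssim\sum_n\omega_n(k)|a_n(k)|^2 .
\]
The sum of $|a_n(k)|^2$ over any $2^n$ consecutive integers $k$ equals
$2^n\sum_{|I|=2^{-n}}|c_I|^2$, and $\omega_n(k)\lesssim\min(2^{-n},2^nk^{-2})$.
Therefore $\sum_{k,n}\omega_n(k)|a_n(k)|^2\lesssim\sum_I|c_I|^2$. Also
$\sum_m\omega_m(k)\lesssim(|k|+1)^{-1}$. Together with \eqref{eq:adj} and
\eqref{eq:pars}, these estimates give the operator inequality
\[
\int_0^1H^\theta_\nu(H^\theta_\nu)^*\,d\theta
\le C\big(E_\nu E_\nu^*+\mathcal JE_\nu E_\nu^*\mathcal J+\Delta\big).
\]
Here $\mathcal J$ is complex conjugation on $L^2(\nu)$, and $\Delta$ multiplies
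the value at $z_I$ by $\mu(R(I))$. The first two operators on the right have
the same eigenvalues. The lemma follows because $X\mapsto\tr X^q$ is concave,
increasing and subadditive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}(b) for $0<p<2$]
For $I\in\Tr_\theta$ we have $\mu(R(I))\le N^\theta_\mu(I,1)$. So
Lemma \ref{le:disc} and Proposition \ref{pr:tree} give
$\|E_\mu\|_p^p\lesssim Y^\theta_p(\mu)$ for every $\theta$. Integrating in
$\theta$ and using Lemma \ref{le:grids}, we obtain
$\|E_\mu\|_p^p\lesssim Y_p(\mu)$.

Conversely, let $\nu=\mu^\flat$. Since
$\|f\|_{L^2(\nu)}=\|f\circ\psi\|_{L^2(\mu)}$, the operators $E_\nu$ and
$E_\mu-L$ have the same singular numbers. Apply in turn Lemma \ref{le:grids},
Proposition \ref{pr:tree}, Lemma \ref{le:average}, Lemma \ref{le:disc} and
Lemma \ref{le:local}:
\begin{align*}
Y_p(\mu)\lesssim Y_p(\nu)\asymp\int_0^1\|H^\theta_\nu\|_p^p\,d\theta
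&\lesssim\|E_\nu\|_p^p+\sum_{I\in\Tr_0}\mu(R(I))^q\\
&\lesssim\|E_\mu\|_p^p+\sum_{I\in\Tr_0}\mu(R(I))^q\lesssim\|E_\mu\|_p^p .
\qedhere
\end{align*}
\end{proof}

\section{Consequences for other operators}\label{s:other}

\subsection{Toeplitz operators}
Let $K^\alpha$ be the reproducing kernel of $\Da$. The Toeplitz operator
\[
Q_\mu f(z)=\int_\D f(w)K^\alpha(z,w)\,d\mu(w)
\]
equals $E_\mu^*E_\mu$, so $Q_\mu\in\Sp_r$ if and only if $E_\mu\in\Sp_{2r}$.
Luecking \cite{Lu} proved that, for $\alpha>0$ and $r>0$ with $r(1-\alpha)<1$,
this happens if and only if
\begin{equation}\label{eq:Lu}
\sum_{I\in\Tr_0}\big(|I|^{-\alpha}\mu(R(I))\big)^r<\infty .
\end{equation}
Replacing $R(I)$ by the whole box removes the restriction on $r$.

\begin{cor}
Let $\mu$ be a finite positive Borel measure on $\D$ and let $0<r<\infty$.
\begin{enumerate}
\item[(a)] For $0<\alpha<1$, $Q_\mu\in\Sp_r(\Da)$ if and only if
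$\sum_{I\in\Tr_0}\big(|I|^{-\alpha}\mu(S(I))\big)^r<\infty$.
\item[(b)] $Q_\mu\in\Sp_r(\Di)$ if and only if $Y_{2r}(\mu)<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{th:3} gives (b), and (a) for $r>1/2$. For $r\le1/2$ we have
\[
\mu(R(I))^r\le\mu(S(I))^r\le\sum_{J\subset I}\mu(R(J))^r,\qquad
\sum_{I\supset J}|I|^{-\alpha r}\le C_{\alpha,r}|J|^{-\alpha r}.
\]
So the condition in (a) is equivalent to \eqref{eq:Lu}, and Luecking's theorem
applies.
\end{proof}

\subsection{Hankel operators}
Let $1<p<\infty$, and consider the big and small Hankel operators on $\Da$ with
analytic symbol $g$, as defined in \cite[Section 5.2]{PP}. Each of them is in
$\Sp_p$ if and only if $T_g\in\Sp_p(\Da)$. This is due to Wu \cite{Wu} for the
big one, and is proved in \cite[Section 5.2]{PP} for the small one. Thus
Theorems \ref{th:1} and \ref{th:2} also describe the Schatten class membership
of these two operators, for all $0\le\alpha<1$ and $1<p<\infty$.

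\end{document}
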